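\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{A direct approach to the Navier-Stokes system\\
with time-dependent Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Monniaux and Ouhabaz on small
solutions of the 3D Navier-Stokes system with $\nu\cdot u=0$ and
$\nu\times\curl u=\beta(t)u$ on the boundary of a bounded $\CC^{1,1}$ or
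convex domain. It uses one fixed self-adjoint operator and no theorem on
maximal regularity. One clause of the original statement, that $\Delta u$ and
$\nabla\pi$ are separately square integrable up to the boundary, is false
without regularity of $\beta$ in the space variable. We give a counterexample,
a necessary and sufficient condition for this clause, and the sharp H\"older
condition on $\beta$ in $\CC^{1,1}$ domains.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Omega\subset\R^3$ be a bounded domain, convex or of class $\CC^{1,1}$,
with outer unit normal $\nu$, and let $0<\tau<\infty$. This note concerns the
system
\begin{equation}
\label{RNS}\tag{RNS}
\left\{
\begin{array}{rclcl}
\partial_tu-\Delta u+\nabla\pi-u\times\curl u&=&0&\mbox{in}&(0,\tau)\times\Omega\\[4pt]
\dv u&=&0&\mbox{in}&(0,\tau)\times\Omega\\[4pt]
\nu\cdot u\ =\ 0,\quad\nu\times\curl u&=&\beta u&\mbox{on}&(0,\tau)\times\bd\\[4pt]
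u(0)&=&u_0&\mbox{in}&\Omega,
\end{array}\right.
\end{equation}
which governs a viscous fluid obeying Navier's slip law. The matrix
$\beta(t,x)$ accounts for the friction and the curvature of the wall. We assume
that it is bounded and measurable, that it maps vectors tangent to $\bd$ at $x$
to tangent vectors, and that for some $\alpha>\frac14$
\begin{equation}
\label{holder}
\|\beta(t)-\beta(t')\|_{L^\infty(\bd)}\le L|t-t'|^\alpha
\end{equation}
whenever $t,t'$ are interior to the same interval of a fixed finite partition
of $[0,\tau]$. Writing $L^2$ for $L^2(\Omega,\R^3)$, we set
\[
H=\{v\in L^2;\ \dv v=0,\ \nu\cdot v=0\mbox{ on }\bd\},\qquad
V=\{v\in H;\ \curl v\in L^2\},
\]
with $\|v\|_V^2=\|v\|_2^2+\|\curl v\|_2^2$.

Monniaux and Ouhabaz \cite[Theorem~1.1]{MO15} assume in addition that $\beta$
is symmetric and nonnegative and that $\alpha>\frac12$. Their theorem states
that, for $\epsilon$ small and $\|u_0\|_V\le\epsilon$, \eqref{RNS} has a unique
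solution, that $u\in H^1(0,\tau,L^2)$, that
\begin{equation}
\label{R}\tag{R}
\begin{gathered}
\Delta u\in L^2(0,\tau,L^2),\qquad \pi\in L^2(0,\tau,H^1(\Omega)),\\
\nu\times\curl u=\beta u\ \mbox{ in }H^{-1/2}(\bd,\R^3)\mbox{ for a.e. }t,
\end{gathered}
\end{equation}
and that the corresponding norms of $u$, $\Delta u$ and $\nabla\pi$ are at most
$C\epsilon$. This statement cannot be proved word for word, because \eqref{R}
may fail under these hypotheses (Theorem~\ref{thm:counter}). We prove the rest
of it in full generality and we characterize the cases in which \eqref{R}
holds.

We therefore need a notion of solution which does not presuppose \eqref{R}. A
\emph{solution} is a pair $u\in H^1(0,\tau,H)\cap L^2(0,\tau,V)$,
$\pi\in L^2((0,\tau)\times\Omega)$, with $u(0)=u_0$ and $\int_\Omega\pi=0$,
such that for a.e.\ $t$
\begin{equation}
\label{weak}
\langle\partial_tu-u\times\curl u,\phi\rangle_\Omega
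+\langle\curl u,\curl\phi\rangle_\Omega+\langle\beta u,\phi\rangle_\bd
=\langle\pi,\dv\phi\rangle_\Omega
\end{equation}
for all $\phi\in H^1(\Omega,\R^3)$ with $\nu\cdot\phi=0$. By Green's formula,
this class contains the solutions considered in \cite{MO15}, once the additive
constant in $\pi$ is normalized.

\begin{theorem}
\label{thm:main}
There exist $\epsilon,C>0$, depending only on $\Omega$, $\tau$ and $\beta$,
such that \eqref{RNS} has a unique solution $(u,\pi)$ for every $u_0\in V$ with
$\|u_0\|_V\le\epsilon$. It has the following properties.
\begin{enumerate}
\item
The first equation of \eqref{RNS} holds a.e., $u\in\CC([0,\tau],V)$ and
\begin{equation}
\label{est}
\|u\|_{H^1(0,\tau,L^2)}+\|u\|_{L^\infty(0,\tau,V)}
+\|-\Delta u+\nabla\pi\|_{L^2(0,\tau,L^2)}\le C\|u_0\|_V.
\end{equation}
\item
Property \eqref{R} holds if and only if the function
\[
G(t)=\sup\bigl\{\langle\beta(t)u(t),\nabla r\rangle_\bd;\
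r\in H^2(\Omega),\ \|\nabla r\|_2\le1\bigr\}
\]
belongs to $L^2(0,\tau)$. In that case
\[
\|\Delta u\|_{L^2(0,\tau,L^2)}+\|\nabla\pi\|_{L^2(0,\tau,L^2)}
\le C\bigl(\|u_0\|_V+\|G\|_{L^2(0,\tau)}\bigr).
\]
\item
Let $\frac12<\gamma\le1$. Suppose that $\Omega$ is $\CC^{1,1}$ and $\beta(t)$
is bounded in $\CC^{0,\gamma}(\bd)$ uniformly in $t$. More generally, for
either class of domains, suppose that
\begin{equation}
\label{M}
\beta\xi=\nu\times M\xi\quad\mbox{for all tangent vectors }\xi,
\end{equation}
with a matrix field $M(t)$ bounded in $\CC^{0,\gamma}(\bd)$ uniformly in $t$.
Then $G\le C\|u_0\|_V$. Hence \eqref{R} holds, and so does the estimate stated
in \cite{MO15}.
\end{enumerate}
\end{theorem}

The next result shows that $\gamma=\frac12$ is not enough.

\begin{theorem}
\label{thm:counter}
There exist a smooth bounded convex domain, a time-independent coefficient
$\beta=b\,{\rm Id}$ with $0\le b\in\CC^{0,1/2}(\bd)$, and arbitrarily small
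smooth $u_0\in V$, such that neither $\Delta u(t)$ nor $\nabla\pi(t)$ belongs
to $L^2$, for a.e.\ $t$ near $0$.
\end{theorem}

The proof in \cite{MO15} (see also the survey \cite{MS18}) rests on a
description of the domains of the Robin-Stokes operators and on the
non-autonomous maximal regularity theorem of Haak and Ouhabaz \cite{HO15}. The
case $\beta=0$ is treated in \cite{MM09}. For linear equations, Arendt and
Monniaux \cite{AM16} and Ouhabaz \cite{Ou15} observed that a Robin term is of
lower order, so that $\alpha>\frac14$ suffices, and Dier and Zacher \cite{DZ17}
handled such terms with fractional Sobolev spaces in time and Plancherel's
theorem. We borrow both ideas, but use none of their theorems. Robin conditions
are viewed as perturbations of Hodge conditions in \cite{Ku25} as well. For the
stationary problem, \cite{AACG21} obtains a pressure in $L^2(\Omega)$ for rough
friction coefficients, and in $H^1(\Omega)$ for coefficients in $H^{1/2}(\bd)$.

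Our method is to put both the boundary term and the nonlinearity on the
right-hand side, and to run the iteration of Fujita and Kato \cite{FK64} with
the semigroup of the case $\beta=0$. We do so among functions of time in
$L^\infty\cap H^s$, with $\frac14<s<\frac12$. This class is stable under
products and allows jumps, and the bound on $\partial_tu$ comes down to the
inequality $|\xi|^{1-s}\lambda^s\le|i\xi+\lambda|$. No time-dependent operator
has to be studied. The only result on regularity up to the boundary that we use
is the classical inequality \eqref{gaffney}.

Section~\ref{sec:back} lists the quoted facts. Sections~\ref{sec:HS} and
\ref{sec:time} contain the estimates in space and in time.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:NS} and
Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Background material}
\label{sec:back}

We write $\langle\cdot,\cdot\rangle_\Omega$ and
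$\langle\cdot,\cdot\rangle_\bd$ for the integrals of scalar products over
$\Omega$ and $\bd$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{itemize}
\item[$(i)$]
The trace maps $H^1(\Omega)$ onto $H^{1/2}(\bd)$. If $w,\curl w\in L^2$, then
$\nu\times w\in H^{-1/2}(\bd,\R^3)$ is defined by Green's formula
\begin{equation}
\label{green}
\langle\nu\times w,\phi\rangle_\bd
=\langle\curl w,\phi\rangle_\Omega-\langle w,\curl\phi\rangle_\Omega,
\qquad\phi\in H^1(\Omega,\R^3).
\end{equation}
\item[$(ii)$]
If $w$, $\dv w$ and $\curl w$ are square integrable, and either $\nu\cdot w=0$
or $\nu\times w=0$, then $w\in H^1(\Omega,\R^3)$ and
\begin{equation}
\label{gaffney}
\|w\|_{H^1}\le C\bigl(\|w\|_2+\|\dv w\|_2+\|\curl w\|_2\bigr);
\end{equation}
see \cite[Theorems~2.9, 2.12 and 2.17]{ABDG98}. In particular
$V\hookrightarrow H^1\hookrightarrow L^6$.
\item[$(iii)$]
By the H\"older and Sobolev inequalities and the trace inequality
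\cite[Theorem~1.5.1.10]{Gr85},
\begin{equation}
\label{mult}
\|\phi\|_3+\|\phi\|_{L^2(\bd)}\le C\|\phi\|_2^{1/2}\|\phi\|_{H^1}^{1/2}.
\end{equation}
\item[$(iv)$]
The embedding $H^1\hookrightarrow L^{6,2}$ \cite{Pe66} and H\"older's
inequality $L^{3,\infty}\cdot L^{6,2}\subset L^2$ in Lorentz spaces \cite{ON63}
give the following. If $|\{|g|>\lambda\}|\le(N/\lambda)^3$ for all $\lambda>0$,
then
\begin{equation}
\label{lorentz}
\|g\phi\|_2\le CN\|\phi\|_{H^1}.
\end{equation}
\end{itemize}

Let $\PP$ be the orthogonal projection of $L^2$ onto $H$; its kernel is
$\nabla H^1(\Omega)$. Gradients have no curl, so $(ii)$ shows that every
$\phi\in H^1(\Omega,\R^3)$ splits as
\begin{equation}
\label{helm}
\phi=\PP\phi+\nabla r,\qquad\PP\phi\in V,\quad\curl\PP\phi=\curl\phi,
\quad r\in H^2(\Omega).
\end{equation}
In particular $V$ is dense in $H$.

\section{The Hodge-Stokes operator}
\label{sec:HS}

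Let $A\ge1$ be the self-adjoint operator on $H$ associated with the scalar
product of $V$:
\[
\langle Av,\phi\rangle=(v,\phi)_V
=\langle v,\phi\rangle_\Omega+\langle\curl v,\curl\phi\rangle_\Omega.
\]
Then $D(A^{1/2})=V$, $\|A^{1/2}v\|_2=\|v\|_V$, and $A$ extends to an
isomorphism $V\to V'$. We fix once and for all
\[
\tfrac14<s<\min\{\alpha,\tfrac12\}
\]
and let $X\subset V'$ be the dual of $D(A^s)$. It is a Hilbert space with norm
$\|A^{-s}\cdot\|_2$. The first lemma puts the nonlinearity and the boundary
term in $X$.

\begin{lemma}
\label{lem:X}
For $v,w\in V$ and a bounded measurable matrix field $B$ on $\bd$, the
functionals $\phi\mapsto\langle v\times\curl w,\phi\rangle_\Omega$ and
$\phi\mapsto\langle Bv,\phi\rangle_\bd$ belong to $X$. Their norms are at most
$C\|v\|_V\|w\|_V$ and $C\|B\|_\infty\|v\|_V$ respectively.
\end{lemma}

\begin{proof}
For $\phi\in V$ and $k\ge0$, let $\phi_k={\bf 1}_{[2^k,2^{k+1})}(A)\phi$. By
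\eqref{mult},
\[
\|\phi\|_3+\|\phi\|_{L^2(\bd)}\le C\sum_k2^{k/4}\|\phi_k\|_2
\le C\sum_k2^{k(1/4-s)}\|A^s\phi\|_2\le C\|A^s\phi\|_2.
\]
Moreover $\|v\times\curl w\|_{3/2}\le\|v\|_6\|\curl w\|_2$ and
$\|Bv\|_{L^2(\bd)}\le C\|B\|_\infty\|v\|_V$.
\end{proof}

We denote these two elements of $X$ by $v\times\curl w$ and $Bv$. The second
lemma will show, once the solution is constructed, that the nonlinearity is
square integrable. Its proof is the usual splitting argument of real
interpolation.

\begin{lemma}
\label{lem:L2}
Let $v\in V$ and $N>0$ satisfy
$|(v,\phi)_V|\le N\|\phi\|_2^{1/2}\|\phi\|_V^{1/2}$ for all $\phi\in V$. Then
$\|v\times\curl v\|_2\le CN\|v\|_V$.
\end{lemma}

\begin{proof}
If $w\in D(A)$, then \eqref{helm} gives
$\langle\curl w,\curl\phi\rangle_\Omega=\langle Aw-w,\phi\rangle_\Omega$ for
all $\phi\in H^1(\Omega,\R^3)$. This says that $\curl\curl w=Aw-w$ and
$\nu\times\curl w=0$. Applying \eqref{gaffney} to $\curl w$, we get
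$\|\curl w\|_6\le C\|Aw\|_2$.

For $\rho>0$, write $v=w+z$ with $w=(1+\rho^2A)^{-1}v$ and $z=\rho^2Aw\in V$.
Let $E^2=\|z\|_V^2+\rho^{-2}\|z\|_2^2$. Then $E^2=(v,z)_V\le N\rho^{1/2}E$, so
\[
\|\curl z\|_2\le E\le N\rho^{1/2},\qquad
\|\curl w\|_6\le C\rho^{-2}\|z\|_2\le CN\rho^{-1/2}.
\]
Given $\lambda>0$, Chebyshev's inequality and the choice $\rho=N/\lambda$ yield
\[
|\{|\curl v|>2\lambda\}|\le\lambda^{-2}N^2\rho+C\lambda^{-6}N^6\rho^{-3}
\le C(N/\lambda)^3.
\]
We conclude by \eqref{lorentz}.
\end{proof}

\section{Time regularity for the autonomous equation}
\label{sec:time}

For a Banach space $Y$, let $Z(Y)$ be the Banach space of strongly measurable
$f:\R\to Y$ with finite norm
\[
\|f\|_{Z(Y)}=\|f\|_{L^\infty(\R,Y)}+\|f\|_{L^2(\R,Y)}+[f],\qquad
[f]^2=\int_\R\frac{\|f(\cdot+h)-f\|_{L^2(\R,Y)}^2}{|h|^{1+2s}}\dd h.
\]
It has three elementary properties.
\begin{itemize}
\item[$(a)$]
If $Y$ is a Hilbert space (complexified if need be), Plancherel's theorem gives
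$[f]^2=c_s\int_\R|\xi|^{2s}\|\hat f(\xi)\|_Y^2\dd\xi$, where
$\hat f(\xi)=\int_\R e^{-it\xi}f(t)\dd t$.
\item[$(b)$]
A bounded bilinear map $Y_1\times Y_2\to Y_3$ induces a bounded bilinear map
$Z(Y_1)\times Z(Y_2)\to Z(Y_3)$, since
$[fg]\le C(\|f\|_\infty[g]+[f]\,\|g\|_\infty)$.
\item[$(c)$]
A bounded, piecewise $\alpha$-H\"older or Lipschitz function on $(0,\tau)$,
extended by zero, belongs to $Z(Y)$. Indeed, $t$ and $t+h$ are separated by a
point of the partition only for $t$ in a set of measure $O(|h|)$. So
$\|f(\cdot+h)-f\|_{L^2}^2\le C\min\{1,|h|^{2\alpha}+|h|\}$, and
$2s<\min\{2\alpha,1\}$.
\end{itemize}

For $\mu>0$, let $K(t)=e^{-t(A+\mu)}$ if $t\ge0$ and $K(t)=0$ if $t<0$. Set
\[
\kappa_\mu=\int_0^\infty t^{-1/2-s}e^{-\mu t}\dd t.
\]
Since $s<\frac12$, this number is finite and tends to $0$ as $\mu\to\infty$.

\begin{proposition}
\label{prop:lin}
Let $u_0\in V$ and let $F\in Z(X)$ vanish for $t<0$. Then
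\begin{equation}
\label{lin1}
\|Ku_0\|_{Z(V)}\le C\|u_0\|_V,\qquad
\|K*F\|_{Z(V)}\le\kappa_\mu\|F\|_{Z(X)}.
\end{equation}
The function $v=Ku_0+K*F$ belongs to $\CC([0,\infty),V)$, satisfies $v(0)=u_0$
and $\partial_tv+(A+\mu)v=F$ in $V'$ for a.e.\ $t>0$, and
\begin{equation}
\label{lin2}
\|\partial_tv\|_{L^2(0,\infty,H)}\le C_\mu\bigl(\|u_0\|_V+\|F\|_{Z(X)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
On $[0,\infty)$ the function $Ku_0$ is continuous in $V$ and solves the
homogeneous equation. We have $\|K(t)u_0\|_V\le e^{-t}\|u_0\|_V$, and the
Fourier transform $(i\xi+\mu+A)^{-1}u_0$ has norm at most
$(1+\xi^2)^{-1/2}\|u_0\|_V$ in $V$. As $s<\frac12$, $(a)$ gives the first bound
in \eqref{lin1}. By the spectral theorem,
\[
\int_0^\infty\|\partial_tK(t)u_0\|_2^2\dd t=\tfrac12\|(A+\mu)^{1/2}u_0\|_2^2.
\]

Let $w=K*F$. For $t>0$ we have
\[
\|K(t)\|_{X\to V}\le\sup_{\lambda\ge1}\lambda^{1/2+s}e^{-t(\lambda+\mu)}
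\le t^{-1/2-s}e^{-\mu t}.
\]
Convolution commutes with translations, so Young's inequality gives the second
bound in \eqref{lin1}. Being the convolution of an integrable kernel with a
bounded function, $w$ is continuous in $V$, and it vanishes for $t\le0$.
Finally $\hat w=(i\xi+\mu+A)^{-1}\hat F$, which is the equation
$\partial_tw+(A+\mu)w=F$, and
\[
\|\xi\hat w(\xi)\|_2
\le\sup_{\lambda\ge1}\frac{|\xi|\,\lambda^s}{|i\xi+\lambda|}\,\|\hat F(\xi)\|_X
\le|\xi|^s\|\hat F(\xi)\|_X.
\]
By $(a)$, $\|\partial_tw\|_{L^2(\R,H)}\le C[F]$.
\end{proof}

\section{The nonlinear system}
\label{sec:NS}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\tt Step~1}: {\em The velocity.}
Extend $\beta$ by zero outside $(0,\tau)$ and put
\[
m(t)=e^{(\mu+1)t}{\bf 1}_{(0,\tau)}(t),\qquad
F(v)=m\,v\times\curl v-\beta v.
\]
By Lemma~\ref{lem:X}, $(b)$ and $(c)$, $F$ maps $Z(V)$ to $Z(X)$. On the closed
ball of radius $\delta$ of $Z(V)$ it satisfies
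\[
\|F(v)-F(w)\|_{Z(X)}\le(C_0+C_\mu\delta)\|v-w\|_{Z(V)},
\]
where $C_0$ comes from the term $\beta v$ and does not depend on $\mu$. Choose
$\mu$ such that $\kappa_\mu C_0\le\frac14$, and then $\delta$ such that
$\kappa_\mu C_\mu\delta\le\frac14$. By \eqref{lin1}, the map
$v\mapsto Ku_0+K*F(v)$ is $\frac12$-Lipschitz on the ball. It maps the ball
into itself if $\|Ku_0\|_{Z(V)}\le\delta/2$, which is true for
$\|u_0\|_V\le\epsilon$ with $\epsilon\le1$ small enough. Its fixed point $v$
satisfies $\|v\|_{Z(V)}\le2\|Ku_0\|_{Z(V)}$, and so
$\|F(v)\|_{Z(X)}\le C\|u_0\|_V$.

Let $u(t)=e^{(\mu+1)t}v(t)$ for $0\le t\le\tau$. By
Proposition~\ref{prop:lin}, $u$ belongs to $\CC([0,\tau],V)\cap H^1(0,\tau,H)$
with norm at most $C\|u_0\|_V$, and $u(0)=u_0$. With
$f=u\times\curl u-\partial_tu$, the equation for $v$ becomes, for a.e.\ $t$,
\begin{equation}
\label{var}
\langle\curl u,\curl\phi\rangle_\Omega+\langle\beta u,\phi\rangle_\bd
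=\langle f,\phi\rangle_\Omega,\qquad\phi\in V.
\end{equation}
By \eqref{var} and \eqref{mult}, Lemma~\ref{lem:L2} applies to $u(t)$ with
$N=C(\|\partial_tu\|_2+\|u\|_V+\|u\|_V^2)$. Hence
\begin{equation}
\label{f}
\|f\|_{L^2(0,\tau,L^2)}\le C\|u_0\|_V.
\end{equation}

\medskip\noindent
{\tt Step~2}: {\em The pressure.}
Let $W=\{\phi\in H^1(\Omega,\R^3);\ \nu\cdot\phi=0\}$. The divergence on $W$
has kernel $V$. Its range consists of all $h\in L^2(\Omega)$ with mean zero: if
$r$ is a variational solution of $\Delta r=h$, $\partial_\nu r=0$, then
$\nabla r\in W$ by \eqref{gaffney}. The left-hand side of \eqref{var} minus its
right-hand side is a bounded functional on $W$ which vanishes on $V$. It
therefore equals $\langle\pi(t),\dv\phi\rangle_\Omega$ for a unique
$\pi(t)\in L^2(\Omega)$ of mean zero, which depends linearly and boundedly on
the functional. Thus $\pi\in L^2((0,\tau)\times\Omega)$ and \eqref{weak} holds.

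Test fields with compact support give $-\Delta u+\nabla\pi=f$, so \eqref{est}
follows from \eqref{f}. Since $\Delta\pi=\dv f$, interior regularity for the
Laplacian shows that $\nabla\pi$, and then $\Delta u$, belongs to
$L^2(0,\tau,L^2_{\rm loc})$. So the equation holds a.e.

\medskip\noindent
{\tt Step~3}: {\em Uniqueness.}
Let $(\tilde u,\tilde\pi)$ be any solution and $w=\tilde u-u$. The two
nonlinear terms differ by $w\times\curl\tilde u+u\times\curl w$, and the first
summand is pointwise orthogonal to $w$. Subtract the equations \eqref{weak} and
take $\phi=w(t)$. Since $u$ is bounded in $L^6$, \eqref{mult} and Young's
inequality give
\begin{align*}
\frac12\frac{\rm d}{{\rm d}t}\|w\|_2^2+\|\curl w\|_2^2
&=\langle u\times\curl w,w\rangle_\Omega-\langle\beta w,w\rangle_\bd\\
&\le C\|w\|_V^{3/2}\|w\|_2^{1/2}+C\|w\|_V\|w\|_2
\ \le\ \|w\|_V^2+C\|w\|_2^2.
\end{align*}
Gronwall's lemma yields $w=0$, and then $\tilde\pi=\pi$ by Step~2. This proves
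existence, uniqueness and assertion~1.

\medskip\noindent
{\tt Step~4}: {\em Assertion 2.}
The function $G$ is measurable because $H^2(\Omega)$ is separable. Taking
$\phi=\nabla r$ in \eqref{green}, we see that
\begin{equation}
\label{Gw}
G(t)\le\|\curl w\|_2\quad\mbox{whenever }w,\curl w\in L^2
\mbox{ and }\nu\times w=\beta(t)u(t).
\end{equation}
If \eqref{R} holds, the choice $w=\curl u(t)$ gives $G\in L^2(0,\tau)$.

Conversely, suppose that $G\in L^2(0,\tau)$. For a.e.\ $t$, the Hahn-Banach
theorem provides $z\in L^2$ with $\|z\|_2=G(t)$ and
$\langle\beta u,\nabla r\rangle_\bd=\langle z,\nabla r\rangle_\Omega$ for all
$r\in H^2(\Omega)$. Split $\phi\in H^1(\Omega,\R^3)$ as in \eqref{helm} and
apply \eqref{var} to $\PP\phi$. This gives
\[
\langle\curl u,\curl\phi\rangle_\Omega+\langle\beta u,\phi\rangle_\bd
=\langle\PP f+(1-\PP)z,\phi\rangle_\Omega,\qquad\phi\in H^1(\Omega,\R^3).
\]
Hence $-\Delta u=\curl\curl u=\PP f+(1-\PP)z$, and $\nu\times\curl u=\beta u$
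by \eqref{green}. So $\|\Delta u\|_2\le\|f\|_2+G$. As $\nabla\pi=f+\Delta u$,
both \eqref{R} and the estimate follow from \eqref{f}.

\medskip\noindent
{\tt Step~5}: {\em Assertion 3.}
If $\Omega$ is $\CC^{1,1}$, then $\nu$ is Lipschitz, and \eqref{M} holds with
$M\xi=(\beta\xi)\times\nu$. So we may assume \eqref{M}. Multiplication by a
$\CC^{0,\gamma}$ function is bounded on $H^{1/2}(\bd)$, as one reads off the
Gagliardo norm, because
$\sup_x\int_\bd|x-y|^{2\gamma-3}\dd\sigma(y)<\infty$. Therefore $M(t)u(t)$ is
the trace of a field $w$ with $\|w\|_{H^1}\le C\|u(t)\|_V$, and \eqref{Gw}
gives $G(t)\le C\|u_0\|_V$.
\end{proof}

\begin{remark}
In \cite{MO15} the Robin-Stokes operator $A_{\beta(t)}$ is defined by the form
on the left of \eqref{var}. Thus \eqref{var} and \eqref{f} say that
$u(t)\in D(A_{\beta(t)})$ a.e.\ and $A_\beta u=\PP f\in L^2(0,\tau,H)$. The
solution belongs to the maximal regularity space of \cite{MO15} whether or not
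\eqref{R} holds.
\end{remark}

\begin{remark}
On a nonsmooth convex domain, \eqref{M} also involves the geometry. It holds,
for example, on a box $\prod_i(-a_i,a_i)$ for $\beta=b\,{\rm Id}$ with $b(t)$
bounded in $\CC^{0,\gamma}$: take $M\xi=b\,\xi\times(x_1/a_1,x_2/a_2,x_3/a_3)$.
We do not decide whether such scalar coefficients satisfy the criterion of
assertion~2 on every convex domain.
\end{remark}

\section{A counterexample}
\label{sec:counter}

The tangential trace of a field $w$ with $w,\curl w\in L^2$ is known to have
its surface divergence in $H^{-1/2}(\bd)$; see \cite{BCS02}. We use a
Weierstrass function to make $\beta u$ violate this constraint.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $Q=(-1,1)^3$ and let $\Omega$ be a smooth bounded convex domain with
$\Omega\cap Q=\{x\in Q;\ x_3>0\}$. Put $\Sigma=\bd\cap Q$ and
\[
\beta(x)=b(x_1)\,{\rm Id},\qquad b(y)=1+\sum_{j\ge1}2^{-j}\cos(4^jy).
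\]
Then $0\le b\le2$ and
$|b(y)-b(y')|\le\sum_j2^{-j}\min\{2,4^j|y-y'|\}\le C|y-y'|^{1/2}$. All the
hypotheses of \cite{MO15} are met. Let
$u_0=\eta\,(\partial_2\theta,-\partial_1\theta,0)$, where
$\theta\in\CC_c^\infty(Q)$ is not identically zero on $\Sigma$ and $\eta>0$ is
small. Then $u_0\in V$, and its first component has a nonzero trace on
$\Sigma$. Since the solution is continuous in $V$, the same is true of $u(t)$
for $t$ near $0$.

Fix $t$ such that \eqref{weak} holds and $f=-\Delta u+\nabla\pi\in L^2$; almost
every $t$ qualifies. Suppose that one of $\Delta u(t)$, $\nabla\pi(t)$, hence
both, belongs to $L^2$. It suffices to show that the first component $u_1$ of
$u(t)$ then vanishes on $\Sigma$.

Let $\psi\in\CC_c^\infty((-1,1)^2)$, and let $\chi\in\CC_c^\infty(-1,1)$ be
equal to $1$ near $0$. For $n=4^k$, $k\ge1$, set
\[
r_n(x)=n^{-1}\psi(x_1,x_2)\chi(nx_3)\sin(nx_1).
\]
The fields $\nabla r_n$ are tangent to $\bd$, uniformly bounded, and supported
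in $Q_n=Q\cap\{|x_3|<1/n\}$. By \eqref{weak} and the Cauchy-Schwarz inequality,
\begin{equation}
\label{small}
|\langle\beta u,\nabla r_n\rangle_\bd|
=|\langle f-\nabla\pi,\nabla r_n\rangle_\Omega|
\le Cn^{-1/2}\|f-\nabla\pi\|_{L^2(\Omega\cap Q_n)}=o(n^{-1/2}).
\end{equation}
We now compute the left-hand side. The function
$g(y)=\int\psi(y,x_2)u_1(y,x_2,0)\dd x_2$ belongs to $H^{1/2}(\R)$ and has
compact support in $(-1,1)$. Its Fourier coefficients
$c_l=\int g(y)\cos(ly)\dd y$, $l\in\mathbb{Z}$, therefore satisfy
$\sum_l|l|c_l^2<\infty$, so that $c_l=o(|l|^{-1/2})$. We have
\begin{align*}
\langle\beta u,\nabla r_n\rangle_\bd
&=\int b(y)g(y)\cos(ny)\dd y+O(n^{-1})\\
&=c_n+\frac12\sum_{j\ge1}2^{-j}\bigl(c_{n+4^j}+c_{n-4^j}\bigr)+O(n^{-1})
\ =\ \frac12\,n^{-1/2}c_0+o(n^{-1/2}),
\end{align*}
because every index other than $n-4^k=0$ has modulus at least $3n/4$.
Comparing with \eqref{small}, we get $\int_\Sigma\psi u_1=c_0=0$. As $\psi$ is
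arbitrary, $u_1=0$ on $\Sigma$.
\end{proof}

\begin{remark}
The step of \cite{MO15} which fails is Lemma~2.3, on which the description of
$D(A_\beta)$ in Theorem~3.2 there depends (we use the numbering of the arXiv
version). Its proof applies the Hahn-Banach theorem to
$\phi\mapsto\langle g,\phi\rangle_\bd$, for an arbitrary $g\in L^2(\bd,\R^3)$,
with the norm $\|\phi\|_2+\|\curl\phi\|_2$ on $W$. This functional need not be
continuous: the fields $n^{1/2}\nabla r_n$ are bounded in that norm, while
their traces are unbounded in $L^2(\bd,\R^3)$.
\end{remark}

\end{document}
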